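# Exact spectral asymptotics on symmetric p.c.f. fractals, with and without spectral decimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strichartz proved that the eigenvalue counting function of the Sierpiński gasket satisfies a two-term formula with no remainder along almost every sequence $5^mt$. We prove such a formula for every fully symmetric p.c.f. fractal other than the interval, with its standard Laplacian. We also prove it for a large class of nested fractals, including the pentagasket, for which no spectral decimation is known. The formula holds for all $t\le T$ outside a set of measure $O(T^{1-\gamma})$, and the exceptional sequences form a set of Hausdorff dimension less than one. In particular, all these Laplacians have spectral gaps.

## 1. Introduction

### 1.1 Known results

Let $N_D(t)$ and $N_N(t)$ count, with multiplicity, the Dirichlet and Neumann eigenvalues $\le t$ of the Laplacian on a post-critically finite (p.c.f.) fractal. For the Laplacians considered here, Kigami and Lapidus [KL] and Kigami [Ki1] showed that both functions equal $G(t)t^\alpha+O(1)$, with $G$ multiplicatively periodic.

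For the Sierpiński gasket, Strichartz [St] removed the remainder. He found an open set of full measure on which
$$N_N(5^mt)=3^mG(t)t^\alpha+G_1(t),\qquad N_D(5^mt)=3^mG(t)t^\alpha-G_1(t)$$
for all $m\ge m_0(t)$. His proof uses the explicit list of eigenvalues given by spectral decimation [FS]. He suggested that a similar result should hold for many p.c.f. fractals with spectral decimation, and asked for a more conceptual proof.

I know of no such extension in the literature. The closest results are the following.

* Kajino [Ka] proved a two-term log-periodic expansion with exponentially small remainder on symmetric p.c.f. fractals. It concerns the heat trace and does not give the counting function pointwise.
* Spectral gaps, meaning $\limsup\lambda_{k+1}/\lambda_k>1$, are known for several families with spectral decimation [Z, DS, Ke].
* For fully symmetric fractals with equal weights, Hare, Steinhurst, Teplyaev and Zhou [HSTZ] showed that gaps exist exactly when the Julia set of the decimation function is totally disconnected. They conjectured that gaps are absent only when that function is a Chebyshev polynomial.
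* For the pentagasket there is numerical evidence of gaps [ASST]; see also the remark following the conjectures in [HSTZ].

An exact formula for almost every $t$ is much stronger than the existence of gaps, because it forces the density of states to have support of measure zero. This is not automatic for self-similar operators: for the basilica group the support has positive length [BGDL, Theorem 9.6].

### 1.2 Setting

We use the standard theory in [Ki2]. Let $K=\bigcup_{i=1}^JF_i(K)$ be a connected p.c.f. self-similar set with boundary $V_0$. Put $n=|V_0|\ge2$ and $V_m=\bigcup_{|w|=m}F_w(V_0)$. The sets $F_i(K)$ are called *cells*.

Let $(\mathcal E,\mathcal F)$ be the Dirichlet form of a regular harmonic structure with weights $r_i\in(0,1)$. Put
$$\tau=\sum_i r_i^{-1},\qquad \alpha=\frac{\log J}{\log\tau},\qquad \kappa=\frac{|V_1|-n}{J-1},$$
and let $\mu$ be the self-similar measure with weights $1/(\tau r_i)$. Equal weights $r_i$ give the standard Laplacian. We always assume:

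**(S)** A group $\mathfrak G$ of homeomorphisms of $K$ preserves $\mathcal E$, $\mu$ and $V_0$, permutes the cells, and is transitive on $V_0$. Each $p\in V_0$ lies in exactly one cell $F_{i(p)}(K)$, and these $n$ *corner cells* are distinct.

By symmetry the corner cells have a common weight $\rho=r_{i(p)}$. Write $p=F_{i(p)}(\hat p)$ with $\hat p\in V_0$. We call $K$ *fully symmetric* if $\mathfrak G$ is doubly transitive on $V_0$.

Our main hypothesis concerns only how the corner cells are attached.

**(C)** There is a $\mathfrak G$-orbit $\mathcal O$ of ordered pairs of distinct points of $V_0$ such that the sets $\Gamma(p)=\{q:(p,q)\in\mathcal O\}$ have $d\ge2$ elements, and each $F_{i(p)}(K)$ meets the other cells only in points of $F_{i(p)}(\Gamma(\hat p))$.

A *glued space* $X$ consists of $c_X<\infty$ copies of $K$, with some boundary points identified. The energy and measure of each copy may be multiplied by a common positive weight. Dirichlet conditions are imposed at some of the resulting vertices, and the remaining $v_X$ vertices are free. Let $N_X$ be its eigenvalue counting function.

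Let $\sigma$ be the union of the Dirichlet and Neumann spectra of $K$. Define
$$\mathcal N(t)=G(t)t^\alpha=\lim_{m\to\infty}J^{-m}N_D(\tau^mt),$$
$$U=\{t\in(0,\infty)\setminus\sigma:\ N_N(t)-N_D(t)\in\{0,n\}\},\qquad A=\bigcup_{m\ge0}\tau^{-m}U .$$
On $U$ put $\xi=(N_N-N_D)/n\in\{0,1\}$.

Lemma 1 below shows that the limit exists, that $\tau U\subset U$, and that $\xi(\tau t)=\xi(t)$. Thus $G(\tau t)=G(t)$, the set $A=\tau A$ is open, and $\xi$ extends to a locally constant, multiplicatively periodic function on $A$.

Let $m_0(t)\le\infty$ be the least $m\ge0$ with $\tau^mt\in U$. Call $t$ *exact* if $N_D(\tau^mt)-\mathcal N(\tau^mt)$ is eventually constant in $m$.

### 1.3 New results

**Theorem 1.** *Assume either (C), or that $n=2$ and $U\neq\emptyset$. Then there are $C,\gamma>0$ such that the following hold.*

*(a) We have $|(0,T)\setminus U|\le CT^{1-\gamma}$ for all $T\ge1$. For every $t\in U$ and every glued space $X$,*
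$$N_X(t)=c_X\,G(t)t^\alpha+(v_X-\kappa c_X)\,\xi(t).\tag{1}$$

*(b) The set $(0,\infty)\setminus A$ has Hausdorff dimension at most $\alpha/(\alpha+\gamma)<1$. For $t\in A$ and $m\ge m_0(t)$,*
$$N_D(\tau^mt)=J^mG(t)t^\alpha-\kappa\,\xi(t),\qquad N_N(\tau^mt)=J^mG(t)t^\alpha+(n-\kappa)\,\xi(t).$$
*Moreover, $|\{t\in[1,\tau]:m_0(t)>m\}|\le C\tau^{-\gamma m}$.*

*(c) Only countably many $t\notin A$ are exact.*

For fully symmetric fractals we obtain a complete classification.

**Theorem 2.** *If $K$ is fully symmetric, exactly one of the following holds.*

1. *All conclusions of Theorem 1 hold.*
2. *$n=2$ and $N_N-N_D\equiv1$ on $(0,\infty)$. In this case $\rho^2\tau=1$, and only countably many $t$ are exact.*

*If the $r_i$ are equal, the second case occurs only for the interval.*

**Corollary 3.** *The conclusions of Theorem 1 hold, and the spectrum has gaps, for the standard Laplacian on each of the following:*

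*(i) every fully symmetric p.c.f. fractal other than the interval;*

*(ii) every planar nested fractal generated by homotheties whose corner cells meet the other cells in exactly two points, in particular every regular $n$-gasket with $4\nmid n$;*

*(iii) every nested fractal whose boundary is the vertex set of a regular polygon $P$ with an odd number of sides, and whose maps are homotheties sending $P$ to subsets of $P$ with disjoint interiors.*

Part (i) answers Strichartz's question for the fully symmetric class, which is the usual setting of spectral decimation. It also proves the p.c.f. case of the conjecture of [HSTZ] quoted above, since the decimation function of an equally subdivided interval is a Chebyshev polynomial.

For the Sierpiński gasket $\kappa=3/2$, and we recover Strichartz's theorem with $G_1=\frac32\xi$. His double cover has $c_X=2$ and $v_X=3$, which explains why its second term vanishes. For the pentagasket, (1) reads
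$$N_D(t)=G(t)t^\alpha-\tfrac{15}4\,\xi(t),\qquad N_N(t)=G(t)t^\alpha+\tfrac54\,\xi(t).$$

Not every nested fractal is covered. The Lindstrøm snowflake does not satisfy (C), and I do not know whether the conclusions hold for it.

**Method.** Formula (1) on $U$ is elementary. The work lies in showing that $U$ is large. We use the renormalization of the Dirichlet-to-Neumann matrix, as in Sabot [Sa], and average the logarithm of its off-diagonal part against harmonic measure. Condition (C) makes this average strictly smaller than it is on an interval, and each renormalization step doubles the deficit. This was motivated by the principle that absolutely continuous spectrum forces the absence of reflection [BP, Re], although we use no results from that theory.

## 2. Boundary matrices and the exact formula

Extend $\mathcal E$ bilinearly to complex functions, and put $\mathcal E_z(u,v)=\mathcal E(u,v)-z\int uv\,d\mu$. Self-similarity gives
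$$\mathcal E_{\tau^mz}(u,v)=\sum_{|w|=m}r_w^{-1}\,\mathcal E_z(u\circ F_w,v\circ F_w).\tag{2}$$
Let $\mathcal F_0=\{u\in\mathcal F:u|_{V_0}=0\}$.

For $z\notin\sigma$, each $f\in\mathbb C^{V_0}$ has a unique *$z$-harmonic* extension $u_f$, that is, one which is $\mathcal E_z$-orthogonal to $\mathcal F_0$. The symmetric Dirichlet-to-Neumann matrix $\Lambda(z)$ is defined by
$$\mathcal E_z(u_f,v)=(v|_{V_0})^T\Lambda(z)f\qquad(v\in\mathcal F).$$

Its inverse $M(z)$ sends $j\in\mathbb C^{V_0}$ to the boundary values of the solution $u$ of $\mathcal E_z(u,v)=j^Tv|_{V_0}$ $(v\in\mathcal F)$. In terms of real orthonormal Neumann eigenfunctions,
$$M_{pq}(z)=\sum_k\frac{\varphi_k(p)\varphi_k(q)}{\lambda_k-z}.\tag{3}$$
The series converges because point evaluations are continuous on $\mathcal F$.

Thus $M$ is meromorphic on $\mathbb C$, real on $\mathbb R$, positive definite on $(-\infty,0)$, and $\mathfrak G$-invariant. Let $\mathbb H$ be the upper half-plane. Taking $v=\bar u$ gives
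$$\operatorname{Im}\,(j^*M(z)j)=\operatorname{Im}z\,\|u\|_{L^2}^2>0\qquad(z\in\mathbb H,\ j\ne0).\tag{4}$$

**Lemma 1.** *The limit $\mathcal N$ exists, with $0\le\mathcal N-N_D\le\kappa$ and $0\le N_N-N_D\le n$. A positive $t\notin\sigma$ lies in $U$ if and only if $M(t)$ is positive or negative definite. If $t\in U$, then $\tau t\in U$, $\xi(\tau t)=\xi(t)$, and (1) holds.*

*Proof.* We use Friedlander's counting argument [F]. Let $t\notin\sigma$. The form domain of $X$ is the $\mathcal E_t$-orthogonal direct sum of $c_X$ copies of $\mathcal F_0$ and the space of functions that are $t$-harmonic on each copy.

On the latter space, which has dimension $v_X$, the form has matrix
$$L_X=\sum_k\omega_kR_k^T\Lambda(t)R_k.$$
Here $\omega_k>0$ is the weight of the $k$th copy and $R_k$ is restriction to its boundary. By the min–max principle,
$$N_X(t)=c_XN_D(t)+\#\{\text{nonpositive eigenvalues of }L_X\}.\tag{5}$$
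Also, $t$ is an eigenvalue of $X$ only if $L_X$ is singular.

Taking $X=K$ with all vertices free shows that $N_N(t)-N_D(t)$ is the number of negative eigenvalues of $\Lambda(t)$. This gives the characterization of $U$.

By (2), we may also regard $K$ as glued from its $J$ cells, with eigenvalues divided by $\tau$. Then (5) gives
$$0\le N_D(\tau t)-JN_D(t)\le|V_1|-n.$$
These bounds, and those on $N_N-N_D$, extend to all $t$ by right continuity. Summing a geometric series shows that $\mathcal N$ exists and that $0\le\mathcal N-N_D\le\kappa$.

If $t\in U$, every $L_X$ is definite with the same sign as $\Lambda(t)$. Hence $t$ is not an eigenvalue of $X$, and
$$N_X(t)=c_XN_D(t)+v_X\xi(t).$$
In particular $\tau t\notin\sigma$, and
$$N_D(\tau t)=JN_D(t)+(|V_1|-n)\xi(t),\qquad N_N(\tau t)=JN_D(t)+|V_1|\xi(t).$$
So $\tau t\in U$ and $\xi(\tau t)=\xi(t)$. Iterating gives $\mathcal N(t)=N_D(t)+\kappa\xi(t)$, and (1) follows. ∎

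Since $\mathcal N(\tau t)=J\mathcal N(t)$, we also have two facts for later use.

**(F1)** If $t$ is exact, then $(J-1)J^m\mathcal N(t)$ is an integer for large $m$. Hence $\mathcal N(t)\in\mathbb Q$.

**(F2)** If $\mathcal N$ is constant on an interval $I$, then the number of points of $\sigma$ in $\tau^mI$ is bounded independently of $m$.

### Renormalization

Let $\Sigma=\bigcup_{m\ge0}\tau^{-m}\sigma$, a countable subset of $[0,\infty)$. For $u\in\mathbb C^{V_m}$ put $R_wu=u\circ F_w|_{V_0}$. For $z\notin\Sigma$ define
$$L_m(z)=\sum_{|w|=m}r_w^{-1}R_w^T\Lambda(z)R_w,\qquad W_m=\sum_{|w|=m}r_w^{-1}R_w^TR_w .$$
The matrix $W_m$ is diagonal and positive definite. We abbreviate $L=L_1$ and $W=W_1$.

Given $\phi\in\mathbb C^{V_m}$, let $u$ solve $\mathcal E_{\tau^mz}(u,v)=\phi^Tv|_{V_m}$ for all $v\in\mathcal F$. By (2), each $u\circ F_w$ is $z$-harmonic, and $L_m(z)u|_{V_m}=\phi$. Therefore $L_m(z)$ is invertible, and
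$$M(\tau^mz)=L_m(z)^{-1}\big|_{V_0\times V_0}.\tag{6}$$

By transitivity, all diagonal entries of $M(z)$ have the same value $a(z)$. Put
$$\eta(z)=\max_{p\ne q}|M_{pq}(z)/a(z)|\in[0,\infty].$$
From now on, implied constants depend only on $(K,\mathcal E,\mu)$.

**Lemma 2.** *There is $\delta\in(0,1/n)$ such that, if $z\notin\Sigma$ and $\eta(z)\le\delta$, then*
$$L(z)^{-1}=a(z)\big(W^{-1}+O(\eta(z))\big),\qquad a(\tau z)=\rho\,a(z)\big(1+O(\eta(z))\big),\qquad \eta(\tau z)\le\tfrac12\eta(z).$$

*Proof.* For small $\eta$ we have $\Lambda=a^{-1}(I+O(\eta))$. Thus $L=a^{-1}(W+W')$ with $W'=O(\eta)$, and
$$L^{-1}=a\big(W^{-1}-W^{-1}W'W^{-1}+O(\eta^2)\big).$$
For distinct $p,q\in V_0$ we have $W_{pp}=1/\rho$. We also have $W'_{pq}=0$, because no cell contains both points. By (6), $a(\tau z)=\rho a(z)(1+O(\eta(z)))$ and $\eta(\tau z)=O(\eta(z)^2)$. ∎

Fix this $\delta$. If $t>0$, $t\notin\sigma$ and $\eta(t)\le\delta$, then $M(t)$ is definite by diagonal dominance, so $t\in U$. The next lemma is a converse.

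**Lemma 3.** *For each $R\ge1$, we have $\eta(\tau^mt)\to0$ as $m\to\infty$, uniformly over all real $t\notin\Sigma$ for which $M(t)$ is definite with condition number at most $R$.*

*Proof.* Multiplying $\Lambda(t)$ by a nonzero real number does not affect ratios of entries in (6). So we may assume $R^{-1}I\le\Lambda(t)\le I$. Then $\tilde L=W_m^{-1/2}L_m(t)W_m^{-1/2}$ satisfies the same bounds, and
$$\tilde L^{-1}=\sum_{k\ge0}(I-\tilde L)^k.$$

Let $D_m$ be the least number of level-$m$ cells in a chain joining two distinct points of $V_0$. The diameters of these cells tend to zero, so $D_m\to\infty$.

For distinct $p,q\in V_0$, the $(p,q)$ entry of $(I-\tilde L)^k$ vanishes when $k<D_m$. The diagonal entries of $\tilde L^{-1}$ are at least 1. Hence
$$\left|\frac{M_{pq}(\tau^mt)}{a(\tau^mt)}\right|=\frac{|(\tilde L^{-1})_{pq}|}{\sqrt{(\tilde L^{-1})_{pp}(\tilde L^{-1})_{qq}}}\le R(1-R^{-1})^{D_m}.\qquad∎$$

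## 3. Two logarithmic inequalities

For $z\in\mathbb H$, let
$$\mathbf P_z(dt)=\frac{\operatorname{Im}z}{\pi|t-z|^2}\,dt$$
be harmonic measure on $\mathbb R$. Write $\mathbf E_z$ and $\operatorname{sd}_z$ for the corresponding mean and standard deviation. If $t$ has law $\mathbf P_z$, then $\tau t$ has law $\mathbf P_{\tau z}$.

**Lemma 4.** *Let $f$ be meromorphic on $\mathbb C$. Suppose $f=e^\phi$ on $\mathbb H$, with $\phi$ holomorphic and $|\operatorname{Im}\phi|\le b$. Then*
$$\mathbf E_z\log|f|=\log|f(z)|,\qquad \operatorname{sd}_z\log|f|\le b.$$

*Proof.* Map $\mathbb H$ conformally onto the disc, sending $z$ to $0$. Since $\operatorname{Im}\phi$ is bounded, Parseval's identity shows that $\phi\in H^2$, and that its real and imaginary parts have equal variance on the circle. The mean of $\phi$ is its value at the centre. ∎

For the rest of this section assume (C). Let $e_p$ be the standard basis vectors and $\chi_p=d^{-1/2}\mathbf 1_{\Gamma(p)}$. The functions
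$$\beta=e_p^TM\chi_p,\qquad \tilde a=\chi_p^TM\chi_p,\qquad y=\left|\frac{\beta}{2a}\right|$$
do not depend on $p$. By (4), both $a$ and $\tilde a$ map $\mathbb H$ into $\mathbb H$. Also $\tilde a=a(1+O(\eta))$.

**Lemma 5 (initial gain).** *There are $\vartheta\in(0,1)$ and $C_0$ with the following property. If $z\in\mathbb H$ and $\eta(z)\le\delta$, there is a function $Z_0$ on $\mathbb R$ such that*
$$\log y\le Z_0\ \text{ a.e.},\qquad \mathbf E_zZ_0\le\log\vartheta+C_0\eta(z),\qquad \operatorname{sd}_zZ_0\le5\pi .$$

*Proof.* Let $B$ be the symmetric part of the $0$–$1$ matrix of $\mathcal O$. It has trace $0$, all its row sums equal $d$, and $\operatorname{tr}B^2\le nd$.

By Cauchy–Schwarz, $\operatorname{tr}|B|\le n\sqrt d$. (This is McClelland's bound for the energy of a graph [Mc].) Equality would force every eigenvalue to have modulus $\sqrt d$. But $d$ is an eigenvalue and $d\ge2$. Therefore
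$$\vartheta=\frac{\operatorname{tr}|B|}{n\sqrt d}\in(0,1).$$

Let $B=B_+-B_-$ be the spectral decomposition into positive and negative parts. Then $\operatorname{tr}B_\pm=\frac12\vartheta n\sqrt d$. The functions
$$f_\pm=\frac{\operatorname{tr}(B_\pm M)}{\operatorname{tr}B_\pm}$$
map $\mathbb H$ into $\mathbb H$, are real on $\mathbb R$, and satisfy $f_\pm(z)=a(z)(1+O(\eta(z)))$. Since $\operatorname{tr}(BM)=n\sqrt d\,\beta$, we have $\beta=\frac\vartheta2(f_+-f_-)$.

Fix $s=|a(z)|$. On the real axis,
$$s|f_+-f_-|=\big|\operatorname{Im}\big[(f_++is)\overline{(f_-+is)}\big]\big|\le|f_++is|\,|f_-+is|.$$
Thus we may take
$$Z_0=\log\left|\frac{\vartheta(f_++is)(f_-+is)}{4s\,a}\right|.$$
Each of the three nonconstant factors maps $\mathbb H$ into $\mathbb H$, and $|f_\pm(z)+is|\le2s(1+O(\eta(z)))$. Now apply Lemma 4. ∎

In the next lemma it is essential that the bound on the mean tends to zero with $\eta(z)$.

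**Lemma 6 (doubling).** *After enlarging $C_0$, the following holds. Let $z\in\mathbb H$ with $\eta(z)\le\delta$. Let $x,x'\in\mathbb R^{V_0}$ be unit vectors with disjoint supports. Then there is a function $Z$ on $\mathbb R$ such that*
$$\left|\frac{x^TM(\tau t)x'}{2a(\tau t)}\right|\le y(t)^2e^{Z(t)}\ \text{ a.e.},\qquad \mathbf E_zZ\le C_0\eta(z),\qquad \operatorname{sd}_zZ\le5\pi .$$
*For $x=e_p$ and $x'=\chi_p$, the left side of the first inequality is $y(\tau t)$.*

*Proof.* The identities below are identities of meromorphic functions. We usually omit their argument.

**Step 1: one cell.** The stabilizer of $p$ is transitive on $\Gamma(p)$. So on $\Gamma(p)$ we have $Me_p=\beta\chi_p$ and $M\chi_p=\tilde a\chi_p$. For $j$ supported in $\Gamma(p)$, it follows that
$$(Mj)(p)=\beta\,\chi_p^Tj,\qquad \chi_p^TMj=\tilde a\,\chi_p^Tj.\tag{7}$$
On $\mathbb H$ we also have
$$\operatorname{Im}(j^*Mj)\ge\operatorname{Im}\tilde a\;|\chi_p^Tj|^2.\tag{8}$$
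Indeed, the compression of $\operatorname{Im}M$ to $\Gamma(p)$ is positive definite, and $\chi_p$ is a unit eigenvector of it with eigenvalue $\operatorname{Im}\tilde a$.

**Step 2: factorization.** Call the points of $F_{i(p)}(V_0\setminus\Gamma(\hat p))$ the *private points* of $p$. By (C), they lie in no other cell. Put $g_p=R_{i(p)}^T\chi_{\hat p}\in\mathbb R^{V_1}$. Each $g_p$ vanishes at the private points of every corner.

For $u\in\mathbb C^{V_1}$ put $j_i=\Lambda R_iu$, so that $Lu=\sum_ir_i^{-1}R_i^Tj_i$. Suppose $Lu$ vanishes at the private points of $p$. Then $j_{i(p)}$ is supported in $\Gamma(\hat p)$. By (7) and (8),
$$u(p)=\frac\beta{\tilde a}\,g_p^Tu,\qquad\text{and on }\mathbb H,\quad \operatorname{Im}\big(j_{i(p)}^*Mj_{i(p)}\big)\ge\frac{\operatorname{Im}\tilde a}{|\tilde a|^2}\,|g_p^Tu|^2 .\tag{9}$$

Let $p\ne q$. Apply the identity in (9) to $u=L^{-1}e_q$ at the corner $p$, and then to $u=L^{-1}g_p$ at the corner $q$. Since $L$ is symmetric, (6) gives
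$$M_{pq}(\tau\,\cdot)=(\beta/\tilde a)^2\,g_p^TL^{-1}g_q .$$

Let $Q$ be the real matrix with the two columns $\sum_px(p)g_p$ and $\sum_px'(p)g_p$. Define the symmetric $2\times2$ matrix
$$S=(\rho\tilde a)^{-1}Q^TL^{-1}Q .$$
Since $x$ and $x'$ have disjoint supports,
$$x^TM(\tau\,\cdot)x'=(\beta/\tilde a)^2\,\rho\,\tilde a\,S_{12}.\tag{10}$$
Since they are orthonormal, Bessel's inequality gives
$$|Q^Tu|^2\le\sum_p|g_p^Tu|^2\le\sum_p|R_{i(p)}u|^2\le\rho\,u^*Wu .\tag{11}$$

**Step 3: the eigenvalues of $S$ on $\mathbb H$.** Let $Sb=\zeta b$ with $|b|=1$, and put $u=L^{-1}Qb$. Then $Q^Tu=\rho\tilde a\zeta b$, and $Lu$ vanishes at all private points. By (4), (9) and (11),
$$\rho\operatorname{Im}(\tilde a\zeta)=-\operatorname{Im}(u^*Lu)=\sum_ir_i^{-1}\operatorname{Im}(j_i^*Mj_i)\ge\frac{\operatorname{Im}\tilde a}{\rho|\tilde a|^2}|Q^Tu|^2=\rho|\zeta|^2\operatorname{Im}\tilde a .$$
So either $\zeta=0$, or
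$$\tilde a\zeta\in\mathbb H\quad\text{and}\quad\operatorname{Im}\Big(\frac1{\tilde a\zeta}-\frac1{\tilde a}\Big)\le0 .$$

Fix $s=|\tilde a(z)|$ and put
$$\Phi=\det\big(I-S-is^{-1}\tilde aS\big).$$
Each eigenvalue of the matrix in this determinant is either $1$ or of the form
$$\tilde a\zeta\cdot\Big(\frac1{\tilde a\zeta}-\frac1{\tilde a}-\frac is\Big).$$
This is the product of a number in the upper half-plane and a number in the lower half-plane, so it is not in $(-\infty,0]$. The trace of the principal matrix logarithm is therefore a holomorphic logarithm of $\Phi$ on $\mathbb H$, with imaginary part bounded by $2\pi$.

**Step 4: the value at $z$.** By Lemma 2, $S(z)=S_0+O(\eta(z))$, where $S_0=\rho^{-1}Q^TW^{-1}Q$. By (11), $0\le S_0\le I$.

For $\zeta\in[0,1]$ we have $|1-\zeta-is^{-1}\tilde a(z)\zeta|\le1$. Hence
$$|\Phi(z)|\le1+O(\eta(z)).\tag{12}$$

**Step 5: the real axis.** At almost every real point, $\tilde a$ is real and $S$ is real symmetric, with eigenvalues $\zeta_1,\zeta_2$. Apply $|w_1w_2|\ge|\operatorname{Im}(w_1\bar w_2)|$ to $w_k=1-\zeta_k-is^{-1}\tilde a\zeta_k$. This gives
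$$|\Phi|\ge s^{-1}|\tilde a|\,|\zeta_1-\zeta_2|\ge2s^{-1}|\tilde aS_{12}| .$$
Together with (10), this proves the pointwise inequality, with
$$Z(t)=\log\left|\frac{\rho\,s\,a(t)^2\,\Phi(t)}{\tilde a(t)^2\,a(\tau t)}\right| .$$

By Step 3, the function inside the modulus has a holomorphic logarithm on $\mathbb H$ with imaginary part bounded by $5\pi$. By (12) and Lemma 2, its modulus at $z$ is at most $1+O(\eta(z))$. Lemma 4 completes the proof. ∎

## 4. A fixed proportion of gaps at every scale

Put
$$E=\{t\in\mathbb R:\eta(t)>\delta\},\qquad h(z)=\mathbf P_z(E).$$
The function $h$ is harmonic on $\mathbb H$. By Lemma 2, $h(\tau z)\le h(z)$.

**Proposition 7.** *Under the hypotheses of Theorem 1, there are $\varepsilon\in(0,\delta]$, $c\in(0,\frac12)$ and $k_0\ge1$ such that, for all $z\in\mathbb H$,*
$$\eta(z)\le\varepsilon\ \Longrightarrow\ h(\tau^{k_0}z)\le1-2c .$$

*Proof under (C).* Put $\nu=\frac14\log(1/\vartheta)$, and choose $\varepsilon\le\delta$ with $C_0\varepsilon\le\nu$. Suppose $\eta(z)\le\varepsilon$. Then $\eta(\tau^kz)\le\varepsilon$ for all $k\ge0$.

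Let $t$ have law $\mathbf P_z$. Apply Lemma 5 at $z$, and Lemma 6 at $z,\tau z,\tau^2z,\dots$. We obtain random variables $Z_k$ with
$$\log y(t)\le Z_0,\qquad \log y(\tau^kt)\le2\log y(\tau^{k-1}t)+Z_k\quad(k\ge1).$$
They satisfy $\mathbf E_zZ_0\le-3\nu$ and $\mathbf E_zZ_k\le\nu$ for $k\ge1$. All have standard deviation at most $5\pi$. Hence
$$2^{-m}\log y(\tau^mt)\le Y_m:=\sum_{k=0}^m2^{-k}Z_k,\qquad \mathbf E_zY_m\le-2\nu,\qquad \operatorname{sd}_zY_m\le10\pi .$$
The last bound is the triangle inequality in $L^2$, so no independence is needed. By Cantelli's inequality,
$$\mathbf P_z(Y_m\le-\nu)\ge\frac{\nu^2}{\nu^2+100\pi^2}=:3c .$$

Now apply Lemma 6 at $\tau^mz$ to each pair $x=e_p$, $x'=e_q$ with $p\neq q$. By Chebyshev's inequality there is $C_1$, independent of $z$ and $m$, such that
$$\eta(\tau^{m+1}t)\le C_1\,y(\tau^mt)^2$$
with probability at least $1-c$.

So, with probability at least $2c$, we have $\eta(\tau^{m+1}t)\le C_1\exp(-2^{m+1}\nu)$. Choose $m$ so that this bound is at most $\delta$, and put $k_0=m+1$.

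*Proof when $n=2$ and $U\ne\emptyset$.* Write $V_0=\{p,q\}$. The eigenvalues $M_\pm=a\pm M_{pq}$ of $M$ map $\mathbb H$ into $\mathbb H$. So $f=M_+/M_-$ maps $\mathbb H$ into $\mathbb C\setminus(-\infty,0]$.

By (3), $M_+(t)<0<M_-(t)$ for small $t>0$. Since $U$ is open and nonempty, we can choose such a small $t_1\in A\setminus\Sigma$. By Lemmas 1 and 3, there are $k$ and an interval $I$ around $t_1$ on which $f<0$ and $\eta(\tau^kt)<\delta$. Since $f$ is nonconstant, $f(I)$ contains a nondegenerate compact interval $I'\subset(-\infty,0)$.

The value $f(t)$ determines $M(t)$ up to a scalar. By (6), it therefore determines $\eta(\tau^kt)$ for $t\notin\Sigma$. Thus $\eta(\tau^kt)<\delta$ for almost every $t$ with $f(t)\in I'$.

Let $\omega$ be the harmonic measure of $I'$ in $\mathbb C\setminus(-\infty,0]$, and put $c=\omega(1)/4$. Choose $R$ so that $\omega\le c$ on $(0,\infty)\setminus[R^{-1},R]$. Choose $\varepsilon\le\delta$ so that $\eta(z)\le\varepsilon$ implies $\omega(f(z))\ge3c$.

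The function $\omega\circ f$ is bounded and harmonic. Hence, for such $z$,
$$3c\le\omega(f(z))\le\mathbf P_z\big(f\in I'\cup[R^{-1},R]\big)+c .$$
By Lemmas 2 and 3, there is $k_0\ge\max(k,1)$ such that $\eta(\tau^{k_0}t)\le\delta$ for almost every $t$ with $f(t)\in I'\cup[R^{-1},R]$. The proposition follows. ∎

## 5. Proof of Theorem 1

We first pass from information on the real axis back to the half-plane. This step uses only (S).

**Lemma 8.** *For each $c>0$, we have $\eta(\tau^kz)\to0$ as $k\to\infty$, uniformly on $\{z\in\mathbb H:h(z)\le1-c\}$.*

*Proof.* Let $p\ne q$. By (4), the function $f=(a+M_{pq})/a$ omits $(-\infty,0]$ on $\mathbb H$. Thus
$$\psi=\frac{\sqrt f-1}{\sqrt f+1}$$
is holomorphic on $\mathbb H$ with $|\psi|<1$. At real points where $\eta<1$, we have $|\psi|\le|f-1|\le\eta$.

If $h(z)\le1-c$, Lemma 2 gives $\mathbf P_{\tau^kz}(\eta\le2^{-k}\delta)\ge c$. By subharmonicity,
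$$\log|\psi(\tau^kz)|\le\mathbf E_{\tau^kz}\log|\psi|\le-ck\log2 .$$
Since $M_{pq}/a=4\psi/(1-\psi)^2$, the lemma follows. ∎

**Part (a).** Take $c$ from Proposition 7. Combining that proposition with Lemma 8 gives an integer $\ell\ge1$ such that
$$h(z)\le1-c\ \Longrightarrow\ h(\tau^\ell z)\le1-2c .\tag{13}$$
Put
$$\theta=\frac{1-2c}{1-c}\in(0,1),\qquad \Omega=\{z\in\mathbb H:h(z)<1-c\}.$$
Then $\tau\Omega\subset\Omega$. By Lemma 3 at $t=-1$, the complement of $E$ contains an interval, so $\Omega\ne\emptyset$.

We claim that
$$h(\tau^\ell z)\le\theta\,h(z)\qquad(z\in\Omega).\tag{14}$$
The difference $h(\tau^\ell z)-\theta h(z)$ is bounded and harmonic. By (13), it is nonpositive on $\partial\Omega\cap\mathbb H$.

Each $M_{pq}/a$ is meromorphic and real on $\mathbb R$. So $\mathbf 1_E$ is locally constant outside a discrete subset of $\mathbb R$, and at every other real point $h$ has limit $0$ or $1$. If such a point lies on $\partial\Omega$, the limit must be $0$. The difference then also tends to $0$, because $0\le h(\tau^\ell z)\le h(z)$.

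The remaining boundary points, including $\infty$, form a countable set, which is polar. The extended maximum principle [Ra, Theorem 3.6.9] allows a polar exceptional boundary set for bounded functions. Applied to each component of $\Omega$, it gives (14).

Fix $z_*\in\Omega$. Iterating (14) gives
$$\mathbf P_{z_*}(\tau^{-\ell k}E)=h(\tau^{\ell k}z_*)\le\theta^k.$$
The density of $\mathbf P_{z_*}$ is bounded below on $(0,1)$, so
$$|E\cap(0,\tau^{\ell k})|\le C\tau^{\ell k}\theta^k .$$
Define $\gamma>0$ by $\theta=\tau^{-\ell\gamma}$. By the remark after Lemma 2, $(0,\infty)\setminus U\subset E\cup\sigma$. This proves the measure bound. Formula (1) was proved in Lemma 1.

**Part (b).** The formulas follow from (1). By (a), the set
$$E_m=\{t\in[1,\tau]:m_0(t)>m\}=[1,\tau]\setminus\tau^{-m}U$$
has measure $O(\tau^{-\gamma m})$.

The interval $[\tau^m,\tau^{m+1}]$ contains $O(J^m)$ points of $\sigma$. So $E_m$ is a union of $O(J^m)$ intervals, possibly degenerate. It can therefore be covered by $O(J^m)$ intervals of length $(J\tau^\gamma)^{-m}$.

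Since $[1,\tau]\setminus A\subset E_m$ for all $m$, this set has upper box dimension at most
$$\frac{\log J}{\log(J\tau^\gamma)}=\frac{\alpha}{\alpha+\gamma}.$$
The Hausdorff dimension bound follows from $\tau A=A$.

**Part (c).** Suppose $\mathcal N$ is constant on a compact interval $I\subset(0,\infty)$. By (F2), the decreasing sets $I\setminus\tau^{-m}U$ have a bounded number of components. By (a), their measures tend to zero. Hence their intersection $I\setminus A$ is finite.

Since $\mathcal N$ is monotone, each of its level sets is an interval, and so contains only countably many points outside $A$. By (F1), the exact points lie in countably many level sets. ∎

## 6. Proof of Theorem 2

If $n\ge3$, condition (C) holds with $\mathcal O$ the set of all ordered pairs of distinct boundary points. If $n=2$ and $U\ne\emptyset$, Theorem 1 also applies.

It remains to treat $n=2$ and $U=\emptyset$. Then Theorem 1(a) fails. Also $N_N-N_D=1$ off $\sigma$, and hence on all of $(0,\infty)$ by right continuity.

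**The identity $\rho^2\tau=1$.** The eigenvalues $M_\pm(t)$ have opposite signs for positive $t\notin\sigma$, and both are positive for $t<0$. A bounded harmonic function is determined by its boundary values, so
$$\arg M_+(z)+\arg M_-(z)+\arg z=\pi\qquad(z\in\mathbb H).\tag{15}$$
Hence $z\det M(z)$ is a negative constant. On the other hand, Lemmas 2 and 3 give
$$\frac{\det M(-\tau^{m+1})}{\det M(-\tau^m)}\longrightarrow\rho^2.$$
Therefore $\rho^2\tau=1$.

**Failure of exactness.** By Lemma 3 at $t=-1$, we have $h<1$ on $\mathbb H$. Lemma 8 then gives $M_+(\tau^mz)/M_-(\tau^mz)\to1$ for each $z\in\mathbb H$.

Let $\iota_m$ be the indicator of $\{t:M_+(\tau^mt)<0\}$. By (15),
$$\mathbf E_z\iota_m=\frac1\pi\arg M_+(\tau^mz)\longrightarrow\frac{\pi-\arg z}{2\pi}=\tfrac12\mathbf P_z\big((0,\infty)\big).$$
Thus $\iota_m\to\frac12\mathbf 1_{(0,\infty)}$ weak-$*$ in $L^\infty$.

Suppose $\mathcal N$ were constant on a nondegenerate compact interval $I\subset(0,\infty)$. The function $M_+$ changes sign only at points of $\sigma$. By (F2), the functions $\iota_m$ would have a bounded number of jumps in $I$. A subsequence would then converge almost everywhere on $I$ to an indicator function, which is a contradiction.

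So $\mathcal N$ is strictly increasing. By (F1), only countably many $t$ are exact.

**Equal weights.** Here $\tau=J/\rho$, so $\rho=1/J$. Normalize the effective resistance between the two boundary points to be $1$. The level-one network has $J$ edges, each of resistance $1/J$, and its effective resistance is $1$.

A path of $k$ edges between the boundary points bounds this resistance above by $k/J$. So a shortest such path uses all $J$ edges, and the network is a simple path. Consequently each level-$m$ network is a path of $J^m$ edges with equal resistances and equal masses. Thus $(K,\mathcal E,\mu)$ is the unit interval with its usual energy and measure. ∎

## 7. Proof of Corollary 3

Whenever Theorem 1 applies, $U$ contains an interval $[t_1,t_2]$ with $t_1<t_2$. By Lemma 1, none of the intervals $\tau^m[t_1,t_2]$ contains an eigenvalue. So the spectrum has gaps. It remains to check the hypotheses in each case.

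**(i)** This is Theorem 2. The p.c.f. fractals of [HSTZ, Definition 1 and Proposition 1] satisfy (S) and are fully symmetric in our sense.

**(ii)** Here $V_0$ is the vertex set of a regular polygon. Each $p\in V_0$ lies in just one cell and is the fixed point of the corresponding map [KOP, Section 2]. The dihedral group permutes the cells and preserves the standard form [L; Ki2, Section 3.8]. Hence (S) holds.

The reflection fixing $p$ commutes with $F_{i(p)}$ and preserves the set of contact points of the corner cell. It fixes at most one vertex of that cell besides $p$. If there are exactly two contact points, it must therefore exchange them. So (C) holds with $d=2$.

**(iii)** Since $n$ is odd, the same reflection shows that the number of contact points is even. It is positive because $K$ is connected. By (ii), it suffices to show that it is at most three.

Rescale so that the corner polygon $P_0=F_{i(p)}(P)$ has diameter $1$. Its minimal width is $w=\cos(\pi/2n)$, so $P_0-P_0$ contains the disc of radius $w$ about the origin. Hence two translates of $P_0$ that differ by a vector shorter than $w$ have overlapping interiors.

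A polygon sharing a vertex with $P_0$ has the form $P_0+b$, where $b$ is the contact vertex minus another vertex of $P_0$. Every such difference, other than the longest ones, has length at most
$$\frac{\cos(3\pi/2n)}{\cos(\pi/2n)}<w.$$
So $b$ is one of the $2n$ longest differences. These are distinct unit vectors whose directions are spaced $\pi/n$ apart. In particular, $b$ determines the contact vertex.

If two of these vectors make an angle smaller than $\pi/3$, that angle is at most $(n-1)\pi/(3n)$. Their distance is then at most
$$2\sin\Big(\frac\pi6-\frac\pi{6n}\Big)\le1-\frac{\sqrt3}{2n}<1-\frac{\pi^2}{8n^2}\le w .$$
So the vectors belonging to distinct neighbours of $P_0$ make angles of at least $\pi/3$.

Finally, $p+b\in P_0+b\subset P$, and $p$ is a vertex of $P$. So all these vectors lie in an open half-plane. There are therefore at most three of them. ∎
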